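# A short proof of the compact representation theorem for limited-perception games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia and Rinard proved that an approximate equilibrium of a two-player limited-perception game can be replaced, at arbitrarily small loss, by one given by a convex feasibility oracle and a table with $m+1$ entries. Here $m$ is the number of actions of the less capable player. Their proof uses the minimax theorem, Carathéodory's theorem and an approximation argument. We give a direct proof from two facts: a simplex is compact, and $m+1$ vectors in $\mathbb R^m$ are linearly dependent. It also reduces the table to $m$ entries. Separately, we show that exact equilibria need not exist, contrary to a claim in their paper, and that approximate equilibria always do.

## 1. Previous work and what is new

In a limited-perception game, the less capable player does not know which payoff matrix the opponent perceives. An equilibrium must specify a response for every possible perception, or *type*, and there may be infinitely many types. The main theorem of Jia and Rinard [1, Theorem 2, "Compact representation of approximate Nash equilibria"] says that only $m+1$ responses need to be stored.

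The only earlier proof I know is theirs [1, Appendix C.2]. It proceeds as follows.

1. Form the closed convex hull of all payoff vectors that the first player may face.
2. Use the minimax theorem to find one vector in this hull that defeats all deviations at once.
3. Decompose that vector by Carathéodory's theorem.
4. Replace the resulting limit points by vectors that come from actual types, and estimate the error.
5. Compare the hulls belonging to the old response function, the table and the new response function.

**The new proof** rests on the observation that no single vector has to defeat all deviations. It is enough that each deviation is defeated by some stored type. This is a covering condition, and any minimal finite cover serves as the table. The hulls, the minimax theorem, Carathéodory's theorem and the error estimate all become unnecessary.

The complete proof is in Section 3. It uses no lemma of [1] and quotes no theorem of convex geometry. It also gives a slightly stronger statement: the table has at most $m$ entries, and there is no loss whenever the set of types is finite.

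The linear-dependence step is Radon's argument [2] for Helly's theorem [3], written out in full. A related selection theorem for convex functions is due to Bohnenblust, Karlin and Shapley [4]. I claim no new result in convexity.

Sections 4 and 5 are supplements that the main proof does not use. The abstract of [1] also asserts that compactly represented approximate equilibria always *exist*. In [1] this depends on an existence theorem for exact equilibria, which Section 5 shows to be false. Section 4 proves the assertion without it.

## 2. Definitions and statement

We recall the model of [1]. The players have $m$ and $n$ actions, and mixed strategies in the simplices $\Delta_m$ and $\Delta_n$. A *perception function* assigns to each matrix $u\in\mathbb R^{m\times n}$ and each level $c\in\{1,2,\dots,\infty\}$ a matrix $\alpha(u,c)$ of the same size, subject to three axioms:

- **(A1)** $\alpha(\alpha(u,c),c')=\alpha(u,\min\{c,c'\})$.
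- **(A2)** $\alpha(u,\infty)=u$.
- **(A3)** For each $w$, the set $\{u:\alpha(u,c)=w\text{ for some }c\}$ is bounded.

When $\alpha(w,c)=w$, write $\alpha^{-1}(w,c)=\{u:\alpha(u,c)=w\}$. This set is nonempty and bounded.

The players have levels $c_1\le c_2$. Player 1 perceives the matrices $u_1,v_1$ obtained by applying $\alpha(\cdot,c_1)$ to the two true payoff matrices. The set of *types* of player 2 is
$$T=\{v\in\alpha^{-1}(v_1,c_1):\ \alpha(v,c_2)=v\}.$$
It contains $v_1$. The worst-case payoffs of player 1 and of type $v$ are
$$P(x,y)=\inf_{A\in\alpha^{-1}(u_1,c_1)}x^{\top}Ay,\qquad Q_v(x,y)=\inf_{B\in\alpha^{-1}(v,c_2)}x^{\top}By .$$
In [1], the objects $T$, $P$ and $Q_v$ are written $T_1^2$, $\mathcal P^-(u_1,c_1,\cdot,\cdot)$ and $\mathcal P^-(v,c_2,\cdot,\cdot)$.

Against a response function $Y:T\to\Delta_n$, player 1's payoff is
$$f_Y(x)=\inf_{v\in T}P(x,Y(v)).$$
The pair $(x^*,Y)$ is an *$\varepsilon$-equilibrium* if
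$$f_Y(x)\le f_Y(x^*)+\varepsilon\quad\text{for all }x\in\Delta_m,\tag{E1}$$
$$Q_v(x^*,Y(v))\ge \sup_{y\in\Delta_n}Q_v(x^*,y)-\varepsilon\quad\text{for all }v\in T.\tag{E2}$$

**Theorem 1.** *Let $(x^*,Y)$ be an $\varepsilon$-equilibrium, where $\varepsilon\ge0$. Let $\varepsilon'>0$; if $T$ is finite, $\varepsilon'=0$ is also allowed. Put $f^*=f_Y(x^*)$ and $\delta=\varepsilon+\varepsilon'$. Call $y\in\Delta_n$ admissible for $v\in T$ if*
$$P(x^*,y)\ge f^*\qquad\text{and}\qquad Q_v(x^*,y)\ge\sup_{y'\in\Delta_n}Q_v(x^*,y')-\delta.\tag{1}$$
*Then every type has an admissible strategy. Moreover, there is a nonempty set $R\subseteq T$ with $|R|\le m$ such that $(x^*,Y')$ is a $\delta$-equilibrium for every $Y'$ of the form*
$$Y'(v)=\begin{cases}Y(v),&v\in R,\\ \text{any strategy admissible for }v,&v\notin R.\end{cases}\tag{2}$$

This contains all of [1, Theorem 2]:

- The constraints (1) are exactly those defining the oracle $\mathfrak O(v,f^*)$ there, and the conclusion holds whichever solutions the oracle returns.
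- The table consists of the pairs $(v,Y(v))$ for $v\in R$. Repeating a pair pads it to $m+1$ entries.
- The original theorem allows $\varepsilon'=0$ when all the sets $\alpha^{-1}(w,c)$ are finite. In that case $T\subseteq\alpha^{-1}(v_1,c_1)$ is finite.

## 3. Proof of Theorem 1

Say that a type $v$ *blocks* a strategy $x\in\Delta_m$ if $P(x,Y(v))\le f^*+\delta$. Call a set of types a *cover* if every strategy is blocked by one of its members.

**There is a finite cover.** If $T$ is finite, it is a cover by (E1). Otherwise $\delta>\varepsilon$, so by (E1) every $x\in\Delta_m$ lies in one of the open sets
$$\{x:\ x^{\top}A\,Y(v)<f^*+\delta\},\qquad v\in T,\ A\in\alpha^{-1}(u_1,c_1).$$
By compactness, finitely many of these sets suffice, and their types form a cover.

**A minimal finite cover $R$ has at most $m$ members.** By minimality, for each $v\in R$ there is a strategy $x_v$ that no type in $R\setminus\{v\}$ blocks. If $|R|>m$, these vectors are linearly dependent. Separating the positive and negative coefficients gives
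$$\sum_{v\in I}\lambda_vx_v=\sum_{v\in J}\lambda_vx_v,$$
where $I,J\subseteq R$ are disjoint, not both empty, and all $\lambda_v>0$. Adding the coordinates shows that the two sides have the same total weight, which we scale to $1$. Both sides then equal a strategy $z\in\Delta_m$.

Some $w\in R$ blocks $z$. Since $I$ and $J$ are disjoint, we may assume $w\notin I$. Then $w$ blocks no $x_v$ with $v\in I$. As $P(\cdot,Y(w))$ is an infimum of linear functions,
$$P(z,Y(w))\ \ge\ \sum_{v\in I}\lambda_vP(x_v,Y(w))\ >\ f^*+\delta,$$
a contradiction.

**This $R$ works.** By (E2) and the definition of $f^*$, each $Y(v)$ is admissible for $v$. So for $Y'$ as in (2), every $Y'(v)$ satisfies (1). This gives (E2) for $Y'$ with error $\delta$, and also $f_{Y'}(x^*)\ge f^*$. Since $Y'=Y$ on the cover $R$, every $x\in\Delta_m$ satisfies
$$f_{Y'}(x)\le f^*+\delta\le f_{Y'}(x^*)+\delta,$$
which is (E1) for $Y'$ with error $\delta$. ∎

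## 4. Supplement: approximate equilibria exist

Theorem 1, like the original, starts from a given $\varepsilon$-equilibrium. To supply one, we use Brouwer's theorem: every continuous map $\Delta_m\to\Delta_m$ has a fixed point. We make best responses continuous by the standard device of a quadratic penalty; compare Geanakoplos [5].

**Proposition 2.** *For every $\varepsilon>0$, every two-player instance has an $\varepsilon$-equilibrium.*

*Proof.* Let $\|\cdot\|$ be the Euclidean norm, which is at most $1$ on a simplex. For a continuous concave function $g$ on $\Delta_m$ or $\Delta_n$, let $\beta(g)$ be a maximizer of $G=g-\varepsilon\|\cdot\|^2$. For any two such functions $g,h$ on the same simplex,
$$g(\beta(g))\ge\max g-\varepsilon,\qquad \varepsilon\|\beta(g)-\beta(h)\|^2\le2\sup|g-h|.\tag{3}$$
The first inequality holds because the penalty lies in $[0,\varepsilon]$. For the second, put $p=\beta(g)$ and $q=\beta(h)$. Concavity and the parallelogram law give
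$$G(p)\ge G\Big(\frac{p+q}2\Big)\ge\frac{G(p)+G(q)}2+\frac\varepsilon4\|p-q\|^2,$$
so $G(p)-G(q)\ge\frac\varepsilon2\|p-q\|^2$. Adding the corresponding inequality for $h$ gives $(g-h)(p)-(g-h)(q)\ge\varepsilon\|p-q\|^2$. This proves (3).

By (A1), $\alpha^{-1}(v,c_2)\subseteq\alpha^{-1}(v_1,c_1)$ for every $v\in T$. So by (A3), one constant $M$ bounds the operator norms of all matrices occurring in $P$ or in any $Q_v$. In each argument, the functions $P$, $Q_v$ and $f_Y$ are therefore infima of $M$-Lipschitz linear functions, hence concave and $M$-Lipschitz.

For $x\in\Delta_m$ define
$$Y_x(v)=\beta\big(Q_v(x,\cdot)\big),\qquad \varphi(x)=\beta(f_{Y_x})\in\Delta_m.$$
By (3), $\|Y_x(v)-Y_{x'}(v)\|\le(2M\|x-x'\|/\varepsilon)^{1/2}$ for all $v$. Hence
$$\sup|f_{Y_x}-f_{Y_{x'}}|\le M\,(2M\|x-x'\|/\varepsilon)^{1/2},$$
and a second use of (3) shows that $\varphi$ is continuous. Let $x^*$ be a fixed point of $\varphi$. The first inequality in (3) gives both (E1) and (E2) for $(x^*,Y_{x^*})$. ∎

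Taking $\varepsilon=\varepsilon'=\delta/2$ in Proposition 2 and Theorem 1 gives the unconditional assertion of [1].

**Corollary 3.** *For every $\delta>0$, every two-player instance has a $\delta$-equilibrium given by a strategy $x^*$, a number $f^*$, a table with at most $m$ entries, and an arbitrary oracle for (1).*

## 5. Supplement: two examples

Both examples use the following construction. Take a bounded set $T_0$ of matrices, a matrix $v_1\in T_0$ and a matrix $u_1\notin T_0$. Put $\alpha(u,1)=v_1$ for $u\in T_0$, and $\alpha(u,c)=u$ in all other cases. The axioms hold because $T_0$ is bounded, $\alpha(\cdot,1)$ is idempotent, and every other $\alpha(\cdot,c)$ is the identity. With true payoffs $(u_1,v_1)$ and levels $(c_1,c_2)=(1,2)$, we get
$$T=T_0,\qquad P(x,y)=x^{\top}u_1y,\qquad Q_v(x,y)=x^{\top}vy.$$

**Example 4: exact equilibria need not exist.** Take
$$u_1=\begin{pmatrix}0&3\\1&2\end{pmatrix},\qquad T_0=\left\{\begin{pmatrix}1-t&0\\-t&0\end{pmatrix}:\ 0<t\le1\right\}.$$
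Write $x=(p,1-p)$. Type $t$ earns $p-t$ from the first column and $0$ from the second. Player 1 earns $1-p$ against the first column and the larger amount $2+p$ against the second. Suppose that $x^*=(p^*,1-p^*)$ and $Y$ form an exact equilibrium.

- If $p^*=0$, every type must play the second column. Then $f_Y(x)=2+p$, whose only maximizer is $p=1$.
- If $p^*>0$, type $t=p^*/2$ must play the first column. Then $f_Y(x)=1-p$, whose only maximizer is $p=0$.

Both cases contradict (E1). So Proposition 2 cannot be extended to $\varepsilon=0$, and the existence theorem in [1, Appendix B] is false as stated. Its proof treats the set of all response profiles as compact in the supremum norm, which fails on an infinite domain. This error does not affect [1, Theorem 2], which assumes that an equilibrium is given.

**Example 5: the bound $m$ in Theorem 1 is attained.** Let $m\ge2$, index the columns by $0,1,\dots,m$, and take $u_1=(\,0\mid -I_m\,)$. Let $T_0=\{V_1,\dots,V_m\}$, where $V_i$ has entries $0$ in columns $0$ and $i$, and entries $-1$ elsewhere.

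Let $x^*$ be uniform and let $Y(V_i)$ be column $i$. Then $f_Y(x)=-\max_i x_i$, so $(x^*,Y)$ is an exact equilibrium with $f^*=-1/m$.

Suppose $R$ omits $V_k$. Column $0$ is admissible for $V_k$, so (2) allows the function $Y'$ that plays column $0$ at $V_k$ and agrees with $Y$ elsewhere. Against $Y'$, the strategy $x^*$ earns $-1/m$, while row $k$ earns $0$. Hence for $\delta<1/m$ the set $R$ must contain all $m$ types.

This example concerns Theorem 1 as stated, with the stored responses and the threshold taken from the given equilibrium. It gives no lower bound for other representations.
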